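\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}

\begin{document}

\title{\bf Three-Dimensional Stability of Electromigration-Induced Surface Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surface electromigration can carry periodic wave trains along a conducting film. The known stability criterion for these waves rests on a formal envelope equation, and covers only slow modulations that do not vary across the film. Here the full three-dimensional free boundary problem is linearized about a wave train of small amplitude, and its spectrum is analyzed rigorously. On an unbounded isotropic film, the wave train is unstable at every thickness. It feeds two waves inclined at $\pm60^\circ$, at a rate of first order in the amplitude, whereas the modulational growth rate is of second order. For an isotropic line of width $W$, we obtain an explicit criterion for spectral stability against all perturbations, which is necessary and sufficient apart from borderline cases. The modulational criterion alone decides stability if $W<\lambda/\sqrt3$, where $\lambda$ is the wavelength. The wave train is unstable at every thickness if and only if $n/\sqrt3\le W/\lambda\le 2n/3$ for some integer $n\ge1$.
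\end{abstract}

\maketitle

{\bf I. Introduction}

A train of gravity waves on sufficiently deep water is unstable to slow modulations \cite{BF}. This is only part of its stability theory, since perturbations that vary along the crests can also grow, through resonances that a one-dimensional envelope equation does not see \cite{McLean}. Both mechanisms have now been established rigorously for the full equations of motion \cite{BM,BMV,BMR}.

A current-carrying solid film supports waves of a different kind. The current drives atoms along the free surface, a process called surface electromigration (SEM), and ripples on the surface travel as a result \cite{SK}. Bradley \cite{B} constructed periodic SEM wave trains by an amplitude expansion and derived a nonlinear Schr\"odinger equation for their envelope. He concluded that a wave train of wavenumber $k$ on an isotropic film of thickness $h_0$ is unstable if $kh_0$ exceeds $\chi_c\approx1.61$, and is marginally stable otherwise. For sufficiently strong anisotropy he found no instability at all. That analysis is formal, and admits only slow modulations that are independent of the transverse coordinate.

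Transverse perturbations have been considered for SEM solitons. Bradley \cite{Bsol} derived a long wave model and found by multiple scale analysis that its line solitons are unstable. The initial value problem for this model is treated in Ref.~\cite{LPS}. The transverse instability of periodic waves has been studied for the related Zakharov-Kuznetsov equation \cite{Johnson}. We know of no corresponding result for periodic SEM waves, and of no rigorous stability theorem for the full SEM equations.

In this paper we determine when a small SEM wave train is spectrally stable, with no restriction on the wavelength or direction of the perturbation. On a wide isotropic film it never is. The wave train belongs to a resonant triad whose other members grow at the rate
\be
\tfrac14|\beta E_0|\,k^3a\coth^2kh_0+O(a^2),
\label{rate}
\ee
where $2a$ is the amplitude, $E_0$ is the applied field and $\beta$ is a material constant. For small $a$ this exceeds the modulational growth rate, which is of order $a^2$. Side walls can suppress the triads, and we find the widths for which they do. This case is of practical interest because the conductors in integrated circuits are narrow lines.

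Resonant decay is a classical mechanism. Hasselmann \cite{Hass} showed that in a conservative coupled-mode system, a wave that is the sum of two others in a resonant triad is unstable. His criterion cannot be invoked here: on thin films, some triads of exactly this type turn out to be stable. Our reduction to colliding eigenvalues follows Refs.~\cite{Haragus,BMV}, and the rescaling in Sec.~V is of the kind used in Ref.~\cite{BJ}. Stability for all Floquet exponents has been proved for capillary-gravity waves by Sun and Wahl\'en \cite{SW}. Here we also need control of short waves that is uniform in the transverse wavenumber, and this is supplied in Sec.~VI.

{\bf II. Equations of Motion}

We use the model of Refs.~\cite{B,Bsol}, in which capillarity is neglected. The film occupies $-h_0<z<\zeta(x,y,t)$. It is either unbounded in $y$, or confined to $0<y<W$ by insulating walls along and through which no atoms move.

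Write the electrical potential as $-E_0\varphi$. Let $\beta$ be the product of the effective charge, mobility, areal density and volume of the mobile atoms on the flat surface. We measure lengths in units of $1/k$ and time in units of $-1/(\beta E_0k^2)$, so that $\lambda=2\pi$ and the thickness is $h=kh_0$. The sign of the time unit is immaterial, because growing and decaying modes will occur in pairs.

The function $\varphi$ is harmonic, and its normal derivative vanishes on all boundaries. The total current is held at its value for the flat film, in which $\varphi=x$. Let $F=\varphi|_{z=\zeta}$, and let $\nabla$ be the horizontal gradient. The surface moves according to
\be
\zeta_t=\nabla\cdot\left\{M\,\frac{(1+|\nabla\zeta|^2)\nabla F-(\nabla\zeta\cdot\nabla F)\nabla\zeta}{\sqrt{1+|\nabla\zeta|^2}}\right\}.
\label{eom}
\ee
The relative mobility $M(\zeta_x,\zeta_y)$ is analytic and even in each argument, and
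$M(\zeta_x,0)=1+\frac12(1-\alpha)\zeta_x^2+\ldots$. The parameter $\alpha$ is that of Ref.~\cite{B}. An isotropic film has $M\equiv1$ and $\alpha=1$.

Expand $\varphi=x+\phi^{(1)}+\phi^{(2)}+\ldots$ in powers of $\zeta$. On $z=0$ we have $\phi^{(1)}_z=\zeta_x$ and $\phi^{(2)}_z=\nabla\cdot(\zeta\nabla\phi^{(1)})$. To second order, Eq.~(\ref{eom}) is
\be
\zeta_t=\nabla^2\big(\phi^{(1)}+\phi^{(2)}+\zeta\zeta_x\big)-\tfrac12\alpha(\zeta_x^2)_x-(\zeta_x\zeta_y)_y+{\rm const}\,(\zeta_y^2)_x .
\label{quad}
\ee
A harmonic function proportional to $e^{i(px+ly)}$ that satisfies the substrate condition obeys $\phi=f(\rho)\phi_z/\rho^2$ on $z=0$, where
\be
f(\rho)=\rho\coth h\rho,\qquad \rho=\rho_p=\sqrt{p^2+l^2}.
\ee
The linear dispersion relation is therefore $\omega(p,l)=pf(\rho)$.

The function $f$ is increasing and convex, and $f(\rho)>\rho$. It follows that $\omega_p=f+p\,\partial_pf$ is even in $p$, increases strictly with $|p|$, and exceeds $\rho$. We put
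\be
c_0=\coth h,\qquad v_0=1/h,\qquad v_g=\omega_p(1,0)=2c_0-h(c_0^2-1),
\ee
and $\omega''=\omega_{pp}(1,0)$. Note that $v_g>c_0>v_0$ and $\omega''>0$.

Now insert the modes $e^{i\kappa x}$, with $\kappa=\pm1$, and $e^{i(px+ly)}$ into Eq.~(\ref{quad}). Their cross term is $iV(r,p)e^{i(rx+ly)}$, where $r=p+\kappa$ and
\be
V(r,p)=f(\rho_r)\left[\frac{p(rp+l^2)}{\rho_p^2}f(\rho_p)+rc_0\right]-r\rho_r^2+\kappa(\alpha rp+l^2).
\label{V}
\ee
For $l=0$ the first term in the bracket is $rf(|p|)$. Clearly $V(-r,-p)=-V(r,p)$.

{\bf III. Periodic Wave Trains and Their Perturbations}

Consider a wave $\zeta=Z(x-ct)$ with period $2\pi$ and zero mean. Let $s$ be arc length along its profile, $\theta$ the slope angle, and $q=\varphi_s$ the surface field. Equation (\ref{eom}) becomes
\be
cZ+Mq={\rm const}.
\label{steady}
\ee
Here $q=(1+Z'^2)^{1/2}\Psi_z$, where the harmonic conjugate $\Psi$ of $\varphi$ equals $0$ on the substrate and $h$ on the surface.

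With its mean removed, the left side of Eq.~(\ref{steady}) is an analytic map from even, zero-mean functions in the Sobolev space $H^{10}$ to those in $H^9$. Its derivative at $Z=0$ multiplies $\cos jx$ by $c-f(j)$. At $c=c_0$ this factor vanishes only for $j=1$, and it does so simply in $c$. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives an analytic branch
\be
Z=2a\cos x+4a^2z_2\cos2x+O(a^3),\qquad c=c_0+c_2a^2+O(a^4).
\ee
We choose $a$ so that the coefficient of $\cos x$ is exactly $2a$. Changing the sign of $a$ then shifts the wave by $\pi$.

To find $c_2$, set $\epsilon=2a$ and $\gamma=1-\alpha/2$, so that $Mq=(1+\gamma Z'^2+\ldots)\Psi_z$, and write
\[
\Psi=(1+\epsilon^2b_0)(z+h)+(\epsilon^3b_3-\epsilon)\frac{\sinh(z+h)}{\sinh h}\cos x+\epsilon^2b_2\frac{\sinh2(z+h)}{\sinh2h}\cos2x+\ldots
\]
The condition $\Psi=h$ gives
\[
b_0=\frac{c_0}{2h},\qquad b_2=\frac{c_0}2-z_2,\qquad b_3=\tfrac38-b_0+\tfrac12c_0z_2-\tfrac12(c_0+c_0^{-1})b_2 .
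\]
The coefficients of $\epsilon^2\cos2x$ and $\epsilon^3\cos x$ in Eq.~(\ref{steady}) give
\[
c_0z_2+(c_0+c_0^{-1})b_2=\tfrac12(1+\gamma),\qquad
\tfrac14c_2+c_0b_3-\tfrac12z_2-\tfrac38c_0+2b_2+\gamma(2z_2-\tfrac14c_0)=0.
\]
Hence $z_2=c_0(c_0^2-\gamma)/2$ and
\be
c_2=2c_0^2/h-2c_0^5+(3+\alpha)c_0^3+(\alpha^2-\tfrac52\alpha-2)c_0 .
\label{c2}
\ee

{\it The linearized problem.} In the frame of the wave, displace the surface along its normal by $\eta(s)e^{-i\Omega t}\cos ly$, and change the potential by $\phi(x,z)e^{-i\Omega t}\cos ly$. Every $l\ge0$ is admissible on an unbounded film. On a line, the admissible values are $l_n=n\lambda/(2W)$ with $n=0,1,2,\ldots$. The potential satisfies
\be
\phi_{xx}+\phi_{zz}=l^2\phi,\qquad \phi_n=(q\eta)_s\ \hbox{on the surface},\qquad \phi_z=0\ \hbox{on the substrate}.
\label{bvp}
\ee
At the displaced point, $\zeta$, $\theta$ and $q$ change by $\eta\cos\theta$, $\eta_s$ and $\phi_s+q\theta_s\eta$. The longitudinal flux in this frame is $c\zeta+Mq$, which is constant on the unperturbed wave. The transverse flux per unit arc length is $M$ times the $y$ derivative of the potential perturbation. Thus
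\be
-i\Omega\eta=\partial_s\big(M\phi_s+qM_\theta\eta_s+b\eta\big)-l^2M\phi,\qquad b=c\cos\theta+Mq\theta_s .
\label{lin}
\ee
For $l=0$ and fixed current, $\phi_s=-G(q\eta)$. Here $Gw$ is the normal derivative of the harmonic function that equals $w$ on the surface and vanishes on the substrate.

We take the change in height, $\eta/\cos\theta$, to be $e^{i\mu x}\xi(x)$, with $\mu$ real and $\xi$ of period $2\pi$. Equation (\ref{lin}) then has the form $\cH(\mu,l,a)\xi=\Omega\xi$. The wave train is called (spectrally) {\it stable} if every eigenvalue is real for all $\mu$ and all admissible $l$. Otherwise it is {\it unstable}.

When the film is mapped onto a flat strip, the boundary value problems above remain uniquely solvable, and their coefficients are analytic in $(\mu,a)$. For fixed $l$, therefore, $\cH:H^2\to L^2$ is analytic in $(\mu,a)$. In the basis $e_j=e^{ijx}$,
\be
\cH e_j=\Omega_je_j-a\sum_{\kappa=\pm1}V(j+\kappa+\mu,\,j+\mu)\,e_{j+\kappa}+O(a^2),
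\label{H}
\ee
where $\Omega_j=\omega(j+\mu,l)-c_0(j+\mu)$. Since $|\Omega_j|$ grows as $j^2$, the resolvent is compact for small $a$.

The right side of Eq.~(\ref{lin}) is a real operator that changes sign under the reflection $S:x\to-x$. This and the shift by $\pi$ give three symmetries:

(S1) The matrix of $\cH$ is real, so the spectrum is symmetric about the real axis.

(S2) $\cH(-\mu)=-S\cH(\mu)S$.

(S3) Changing the sign of $a$ is equivalent to the substitution $e_j\to(-1)^je_j$.

Take an eigenvalue of the flat film, and let $P_0$ project onto its Fourier modes. The eigenvalues that issue from it have an invariant subspace that depends analytically on $(\mu,a)$ \cite{Kato}, and we use $P_0\xi$ as coordinates on this subspace. The restriction of $\cH$ is then an analytic real matrix
\be
B=P_0\cH P_0+O(a^2),
\label{B}
\ee
which inherits (S2) and (S3). In particular, a simple eigenvalue stays real.

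{\it Multiple eigenvalues.} With $p=j+\mu$ and $m\ge1$, the condition $\Omega_{j+m}=\Omega_j$ reads
\[
\omega(p+m,l)-\omega(p,l)=mc_0 .
\]
The left side is symmetric about $p=-m/2$ and increases strictly with $|p+m/2|$. Its minimum is $mf(\sqrt{m^2/4+l^2})$, so solutions exist only if $m^2/4+l^2\le1$. There are just two possibilities.

First, if $l=0$, the modes $p=-1,0,1$ form a triple eigenvalue at $\Omega=0$. These are the slow modulations.

Second, if $0<l\le\sqrt3/2$, then $m=1$, and the left side exceeds $c_0$ at $p=0$. There is consequently a unique $r=r(l)$ in $(0,\frac12]$ for which
\be
\omega(r,l)+\omega(R,l)=c_0,\qquad R=1-r .
\label{res}
\ee
The modes $p=r$ and $p=-R$ form a double eigenvalue, and so do their mirror images. These are the resonant triads.

The two cases are governed by the numbers
\be
\cN=c_2+\frac{(c_0^2+c_0/h-1)(2c_0/h-\alpha)}{v_g-v_0},\qquad \cT(l)=V(r,-R)\,V(R,-r).
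\label{NT}
\ee
In our units, $\cN$ coincides with the coefficient of $a^2$ in the nonlinear dispersion relation of Ref.~\cite{B}. We can now state our results.

{\bf Theorem 1.} {\it Fix $h$, $W$ and $M$. The following hold for all sufficiently small $a>0$.

(a) If $\cT(l)>0$ for a given admissible $l\in(0,\sqrt3/2]$, there is a mode with growth rate $a\sqrt{\cT(l)}+O(a^2)$. Moreover,
\be
\cT(\sqrt3/2)=\tfrac1{16}(\coth^2h+1-\alpha)^2 .
\label{hex}
\ee

(b) If $\cN<0$, there is a mode with $l=0$ and growth rate $|\cN|a^2+O(a^3)$.

(c) Let the film be isotropic and $W$ finite. If $\cN>0$, and $\cT(l_n)<0$ for every $l_n$ in $(0,\sqrt3/2]$, the wave train is stable.}

{\bf Theorem 2.} {\it Let the film be isotropic.

(a) $\cT(l)>0$ for $3/4\le l\le\sqrt3/2$ and every $h$. If $h\ge1.15$, then $\cT(l)>0$ for all $l$ in $(0,\sqrt3/2]$.

(b) If $0<l<3/4$, then $\cT(l)<0$ for all sufficiently small $h$.

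(c) There is a number $\chi_c$ such that $\cN>0$ for $h<\chi_c$ and $\cN<0$ for $h>\chi_c$.}

{\bf IV. Resonant Triads}

Equations (\ref{H}) and (\ref{B}) show that near a triad $B$ is a real $2\times2$ matrix. At the resonant value of $\mu$, its diagonal entries agree to within $O(a^2)$. The product of its off-diagonal entries is
\[
a^2V(r,-R)V(-R,r)+O(a^3)=-a^2\cT+O(a^3).
\]
If $\cT>0$, the eigenvalues have imaginary parts $\pm a\sqrt{\cT}+O(a^2)$. If $\cT<0$, the product is positive for all nearby $\mu$ and all small $a\ne0$, and so both eigenvalues are real.

To evaluate $\cT$, define $\nu$ by $l^2=(1+\nu)rR$, and put
\[
\rho_1^2=r^2+l^2=r(1+\nu R),\qquad \rho_2^2=R^2+l^2=R(1+\nu r),\qquad f_i=f(\rho_i).
\]
Equation (\ref{V}) becomes
\be
\frac{V(r,-R)}r=f_1\left(c_0-\frac{\nu Rf_2}{1+\nu r}\right)+\nu R^2-r+(1-\alpha)R .
\label{V1}
\ee
The formula for $V(R,-r)/R$ is obtained by exchanging $(r,f_1)$ and $(R,f_2)$. At $l=\sqrt3/2$ we have $r=R=\frac12$, $\nu=2$ and $f_1=f_2=c_0$. Both coefficients then equal $(c_0^2+1-\alpha)/4$, which completes the proof of Theorem 1(a).

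For the rest of this section let $\alpha=1$ and $r<\frac12$. Put $d=R-r=\rho_2^2-\rho_1^2$ and $\tau=\nu-2$. Equation (\ref{res}) says that $rf_1+Rf_2=c_0$, so $f_1<c_0<f_2$ and $\rho_1<1<\rho_2$. Thus
\[
1-\rho_1^2=R(1-\nu r)>0,\qquad \rho_2^2-1=r(\nu R-1)>0 .
\]

{\it Bounds on $\tau$.} The partial fraction expansion of $\coth$ gives $f(\rho)-c_0=(\rho^2-1)\Sigma(\rho^2)$, where
\[
\Sigma(t)=\frac2h\sum_{j\ge1}\frac{t_j}{(1+t_j)(t+t_j)},\qquad t_j=(j\pi/h)^2 .
\]
The resonance condition becomes $(\nu R-1)\Sigma(\rho_2^2)=(1-\nu r)\Sigma(\rho_1^2)$, or
\[
\tau=(1-\nu r)\left[\Sigma(\rho_1^2)/\Sigma(\rho_2^2)-1\right].
\]
A termwise comparison shows that the bracket lies in $(0,d/t_1]$. Hence $\tau>0$, and so $1-\nu r<d$.

Convexity of $f$ gives $r\rho_1+R\rho_2\le1$. Since $|\rho_2-\rho_1|\le d<1$,
\[
1+\tau rR=r\rho_1^2+R\rho_2^2=(r\rho_1+R\rho_2)^2+rR(\rho_2-\rho_1)^2\le1+rR .
\]
We conclude that
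\be
0<\tau\le\min(1,\;d^2h^2/\pi^2).
\label{tau}
\ee

{\it One coefficient is always positive.} Using $f_1<c_0$ and $c_0f_2>1$, we find
\[
\frac{V(R,-r)}R>1-\frac{\nu r}{1+\nu R}+\nu r^2-R=r\left(1+\nu r-\frac\nu{1+\nu R}\right)>0,
\]
because $(1+\nu r)(1+\nu R)>\nu$. Therefore $\cT$ has the sign of $U=(1+\nu r)V(r,-R)/r$. Eliminating $f_2$ from Eq.~(\ref{V1}) gives
\begin{align}
U&=\nu rf_1^2-(\nu R-1)c_0f_1+(1+\nu r)(\nu R^2-r)\label{U1}\\
&=c_0f_1(1-\nu d)-\nu rf_1(c_0-f_1)+(1+\nu r)(\nu R^2-r).\label{U2}
\end{align}

{\it Thick films.} If $h\ge1.15$, then $c_0f_1<c_0^2<\frac32$. With $f_1^2>r(1+\nu R)$, Eq.~(\ref{U1}) yields
\[
U>\nu(\nu-1)rR+\tfrac12(3-\nu)R+\tfrac12r>0 .
\]

{\it Thin films.} The function $f^2-\rho^2=\rho^2/\sinh^2h\rho$ is decreasing, so
\be
0<f_1(c_0-f_1)\le\tfrac12(c_0^2-f_1^2)\le\tfrac12(1-\rho_1^2)\le\tfrac12d .
\label{fbound}
\ee
Also $\nu R^2-r\ge2R^2-r=d(2-r)\ge\frac32d$. The last two terms of Eq.~(\ref{U2}) therefore add up to at least $\frac32d$.

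Suppose that $h\le1.15$ and $l\ge3/4$. From $4l^2=(3+\tau)(1-d^2)$ we get $d^2\le(1+\tau)/4$, and hence $\nu d\le(1+\tau/2)^2\le1+\frac54\tau$. By Eq.~(\ref{tau}) and the inequality $c_0^2\le1+h^{-2}$,
\[
c_0f_1(1-\nu d)\ge-\tfrac54c_0^2\tau\ge-\tfrac54(1+h^2)d^2/\pi^2>-d .
\]
Thus $U>0$. Together with Eq.~(\ref{hex}), this proves Theorem 2(a).

Finally, fix $l<3/4$ and let $h\to0$. Then $\tau\to0$, while $hc_0$ and $hf_1$ tend to $1$, and $d\to(1-4l^2/3)^{1/2}>\frac12$. Equations (\ref{U2}) and (\ref{fbound}) show that $h^2U$ tends to $1-2(1-4l^2/3)^{1/2}<0$. This proves Theorem 2(b).

{\bf V. Slow Modulations}

We turn to the triple eigenvalue at $l=\mu=0$. Write $B$ in the basis $(e_+,e_0,e_-)$, where $e_\pm=e_1\pm e_{-1}$.

Differentiating the steady equation with respect to $x$ and $a$ shows that, at $\mu=0$,
\[
\cH Z'=0,\qquad \cH\,\partial_aZ=-ic'(a)Z'.
\]
Both functions therefore lie in the invariant subspace. Their coordinates are exactly $iae_-$ and $e_+$, so
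\be
B(0,a)e_-=0,\qquad B(0,a)e_+=ac'(a)\,e_- .
\label{Jordan}
\ee

By (S2), the entries $B_{+-}$, $B_{0-}$, $B_{-+}$ and $B_{-0}$ are even in $\mu$, and the other five are odd. The first two vanish at $\mu=0$, by Eq.~(\ref{Jordan}). Consequently
\[
\tilde B=\mu^{-1}\,{\rm diag}(1,1,\mu)\,B\,{\rm diag}(1,1,\mu^{-1})
\]
is analytic in $(\mu,a)$ and even in $\mu$. The eigenvalues of $B$ are $\Omega=\mu X$, where $X$ is an eigenvalue of $\tilde B$. By (S3), the entries linking $e_0$ to $e_\pm$ are odd in $a$, and the rest are even.

Let $\delta^2=\mu^2+a^2$. Equation (\ref{V}) with $l=0$ gives $V(1,0)=c_0^2+c_0/h-1$ and $V(\mu,\mu\pm1)=\mu(2c_0/h-\alpha)+O(\mu^2)$. From Eqs.~(\ref{H}), (\ref{B}) and (\ref{Jordan}) we obtain
\begin{align*}
\tilde B_{++},\ \tilde B_{--}&=v_g-c_0+O(\delta^2), & \tilde B_{00}&=v_0-c_0+O(\delta^2),\\
\tilde B_{+-}&=\tfrac12\omega''+O(\delta^2), & \tilde B_{-+}&=\tfrac12\omega''\mu^2+2c_2a^2+O(\delta^4),\\
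\tilde B_{-0}&=-aV(1,0)+O(\delta^3), & \tilde B_{0+}&=-2a(2c_0/h-\alpha)+O(\delta^3),
\end{align*}
while $\tilde B_{+0}$ and $\tilde B_{0-}$ are $O(a)$.

One eigenvalue of $\tilde B$ is near $v_0-c_0$, and it is simple and real. To find the other two, we eliminate the $e_0$ component. This replaces $\tilde B_{ij}$ by $\hat B_{ij}=\tilde B_{ij}+\tilde B_{i0}\tilde B_{0j}/(X-\tilde B_{00})$, and leaves the equation
\[
(X-\hat B_{++})(X-\hat B_{--})-\hat B_{+-}\hat B_{-+}=0 .
\]
It shows first that $Y=X-v_g+c_0$ is $O(\delta)$. For such $Y$ it takes the form
\be
Y^2-\Delta+O(\delta^3)=0,\qquad \Delta=\tfrac14\omega''^2\mu^2+\omega''\cN a^2 .
\label{Y}
\ee

If $\cN>0$, then $\Delta$ is comparable to $\delta^2$. The left side of Eq.~(\ref{Y}) is real for real $Y$, negative at $Y=0$, and positive at $Y=\pm2\sqrt\Delta$. All three eigenvalues are therefore real throughout a neighborhood of $(\mu,a)=(0,0)$.

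If $\cN<0$, choose $\mu^2=-2\cN a^2/\omega''$. Then $\Delta=\frac12\omega''\cN a^2$ and $|{\rm Im}\,\Omega|=|\cN|a^2+O(a^3)$. This proves Theorem 1(b).

To prove Theorem 2(c), set $\alpha=1$, $u=1/\sinh^2h$ and $w=2c_0/h-1$. Equations (\ref{c2}) and (\ref{NT}) become
\be
\cN/c_0=w(1+g)-2u^2-\tfrac12,\qquad g=\frac{u/c_0+1/h}{v_g-v_0}.
\ee
Since $v_g-v_0=h[1-(c_0-1/h)^2]\le h$, we have $g>h^{-2}>u$. The derivative of $v_g-v_0$ with respect to $h$ is $u(2hc_0-3)+h^{-2}>0$, so $g$ is decreasing. The function $w$ is decreasing as well, with $w'<-2c_0/h^2$. There are three cases.

If $u\ge9/16$, then $w>2\sqrt{u(1+u)}-1\ge2u-\frac14$. Hence $\cN/c_0>\frac74u-\frac34>0$.

If $u\le9/16$ and $w>0$, then $h>1$ and $h^{-2}\ge u(1+h^2/3)>\frac43u$. Hence
\[
(\cN/c_0)'<-2c_0h^{-2}(1+h^{-2})+8c_0u^2<2c_0u\left(\tfrac{20}9u-\tfrac43\right)<0 .
\]

If $w\le0$, then $\cN<0$.

Thus $\cN$ changes sign exactly once. Its zero is the threshold $\chi_c\approx1.61$ of Ref.~\cite{B}.

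{\bf VI. Perturbations of Short Wavelength}

The preceding sections control any bounded part of the spectrum. They do not suffice for stability, because the perturbation in Eq.~(\ref{H}) is of order $aj^2$, while neighboring eigenvalues are only of order $|j|$ apart. The following lemma closes this gap.

{\bf Lemma.} {\it Let the film be isotropic, and fix $h$ and a finite $W$. Put $m(\Omega)=(1+l^2+|\Omega|)^{1/2}$. There are positive constants $a_*$ and $m_*$ such that, for $0<a<a_*$, all $\mu$ and all admissible $l$, every eigenvalue with $m(\Omega)\ge m_*$ is real.}

In the proof, constants depend only on $h$ and $W$. We work with $\eta(s)$. Let $L$ be the arc length of one period and let $\varkappa=2\pi/L$. The operator $D=-i\partial_s$ has eigenvalues $\varkappa(j+\mu)$. Rescaling $s$ and removing the Floquet factor places all our operators on one Hilbert space.

Put $\Lambda=(1+l^2+D^2)^{1/2}$. The functions $q-1$ and $b-c_0$ are $O(a)$ in $C^4$. Multiplication by such a function is $O(a)$ in each norm $\|\Lambda^t\cdot\|$ with $0\le t\le2$, uniformly in $l$. Equation (\ref{lin}) gives
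\[
\cH=(D^2+l^2)KDq-Db\quad(l>0),\qquad \cH=DGq-Db\quad(l=0),
\]
where $K$ maps $\phi_n$ to the surface value of $\phi$ in Eq.~(\ref{bvp}).

{\it Step 1: comparison with a self-adjoint operator.} Let $K_0$ and $G_0$ be the corresponding operators for the flat strip $-h<v<0$. We claim that
\be
\|\Lambda^2(K-K_0)\psi\|\le Ca\|\psi\|,\qquad \|\Lambda(G-G_0)\psi\|\le Ca\|\Lambda\psi\| .
\label{KG}
\ee
Let $\Gamma(s)$ be the profile and $\hat n(s)$ its normal. Map the strip onto the film by
\[
(s,v)\mapsto\chi(v)\,[\Gamma(s)+v\hat n(s)]+[1-\chi(v)]\,(\varkappa s,v),
\]
where the smooth cutoff $\chi$ is $1$ near $v=0$ and $0$ near $v=-h$. The equation for $\phi$ becomes ${\rm div}({\sf A}\,{\rm grad}\,\phi)=l^2{\sf J}\phi$, and the boundary conditions keep their flat form. The Jacobian matrix of the map is a rotation at $v=0$. Hence ${\sf A}-I$ and ${\sf J}-1$ each equal $v$ times a function that is $O(a)$ in $C^4$.

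Let $\phi^0$ solve the flat problem with Neumann data $\psi$. Its Fourier coefficients are $\hat\psi\cosh\rho(v+h)/(\rho\sinh\rho h)$. Since $l\ge l_1$, they satisfy $|\partial_v^j\hat\phi^0|\le C\Lambda^{j-1}e^{\rho v}|\hat\psi|$. The difference $\phi^1=\phi-\phi^0$ has zero boundary data and is driven by the source
\[
{\sf F}=l^2({\sf J}-1)\phi^0-{\rm div}\big[({\sf A}-I)\,{\rm grad}\,\phi^0\big].
\]
Every term of second order in ${\sf F}$ carries a factor $v$, and $\int_{-h}^0v^{2j}e^{2\rho v}dv\le C\Lambda^{-2j-1}$. It follows that $\|\Lambda^{1/2}{\sf F}\|\le Ca\|\psi\|$, in the $L^2$ norm of one cell of the strip.

For the flat operator, a cosine series in $v$ gives
\be
\sum_{j=0}^2\|\Lambda^{5/2-j}\partial_v^j\phi^1\|\le C\|\Lambda^{1/2}{\sf F}\| .
\label{ell}
\ee
The actual operator differs from the flat one by $O(a)$ between these norms, so Eq.~(\ref{ell}) holds for it too. The left side bounds the norms of $\Lambda^2\phi^1$ and $\Lambda\phi^1_v$ on $v=0$, by the trace inequality. This proves the first estimate in Eq.~(\ref{KG}). The second follows in the same way from Dirichlet data and a sine series, with $\|\Lambda\psi\|$ in place of $\|\psi\|$.

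Write $\omega(D)=\omega(D,l)$. We have $|\omega(p)-\omega(p')|\le C|p-p'|\,(\Lambda(p')+|p-p'|)$. Expanding $q$ in a Fourier series then gives $\|[\omega(D),q]\eta\|\le Ca\|\Lambda\eta\|$. Therefore $\cH=A+{\cal R}$, where
\be
A=\tfrac12[q\,\omega(D)+\omega(D)q]-c_0D+C_1\arctan D,\qquad \|{\cal R}\eta\|\le Ca\|\Lambda\eta\|+C\|\eta\| .
\label{AR}
\ee
Because $\omega_p>\rho$, we can fix $C_1$ so that $\omega_p-c_0+C_1/(1+p^2)\ge\Lambda/2$ for all $p$ and $l$.

For small $a$, the operator $A$ is self-adjoint on $H^2$ with compact resolvent. The bounds $p^2\le|\omega|\le C\Lambda^2$ and $\omega_p\le C\Lambda$ give
\be
\frac{\partial A}{\partial\mu}\ge\frac\Lambda4,\qquad |\langle A\eta,\eta\rangle|\le C\|\Lambda\eta\|^2,\qquad \|\Lambda^2\eta\|\le C\big(\|A\eta\|+(1+l^2)\|\eta\|\big).
\label{Aprop}
\ee

{\it Step 2: the eigenvalues of $A$ are well separated.} Let $\psi$ be a normalized eigenfunction with eigenvalue $E$. By Eq.~(\ref{Aprop}), $\|\Lambda\psi\|\ge m(E)/C$ and $\|\Lambda^2\psi\|\le Cm(E)^2$. The interpolation inequality
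$\|\Lambda\psi\|\le\|\Lambda^{1/2}\psi\|^{2/3}\|\Lambda^2\psi\|^{1/3}$
then gives $\|\Lambda^{1/2}\psi\|^2\ge m(E)/C$.

Label the eigenvalues $E_j$, $j\in\mathbb Z$, in nondecreasing order and continuously in $(\mu,a)$. They are piecewise analytic in $\mu$ \cite{Kato}, and
\[
dE_j/d\mu=\langle(\partial_\mu A)\psi,\psi\rangle\ge m(E_j)/C .
\]
The operators $A(\mu+1)$ and $A(\mu)$ are unitarily equivalent, so their labels differ by an integer shift. This shift is $1$ at $a=0$, where $A$ is an increasing function of $D$. By continuity it is always $1$, that is, $E_j(\mu+1)=E_{j+1}(\mu)$.

Integrate over a unit interval of $\mu$, and use $|m(\Omega)-m(\Omega')|\le|\Omega-\Omega'|/2$. We obtain a constant $\sigma\in(0,1)$ such that
\be
E_{j+1}-E_j\ge3\sigma\max\{m(E_j),m(E_{j+1})\}.
\ee

{\it Step 3: counting.} The discs $|\Omega-E_j|\le\sigma m(E_j)$ are disjoint, and $m$ varies by at most a factor $3$ on each. Suppose that $\Omega$ is not interior to any disc. Its distance from the spectrum of $A$ is then at least $\sigma m(\Omega)/2$, so $\|(A-\Omega)^{-1}\|\le C/m(\Omega)$. Equation (\ref{Aprop}) gives $\|\Lambda^2(A-\Omega)^{-1}\|\le Cm(\Omega)$, and interpolation gives $\|\Lambda(A-\Omega)^{-1}\|\le C$. By Eq.~(\ref{AR}),
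\[
\|{\cal R}(A-\Omega)^{-1}\|\le C\,[a+1/m(\Omega)]\le\tfrac12
\]
if $a$ is small and $m(\Omega)\ge m_0$, for a suitable constant $m_0$. For such $\Omega$, the operator $A+t{\cal R}-\Omega$ is invertible for $0\le t\le1$.

An eigenvalue of $\cH$ with $m\ge3m_0$ must therefore lie in a disc whose boundary meets no spectrum as $t$ goes from $0$ to $1$. That disc contains exactly one eigenvalue, counted with multiplicity. The disc is symmetric about the real axis, so this eigenvalue is real by (S1). The lemma is proved.

We can now prove Theorem 1(c). Suppose that there were nonreal eigenvalues for a sequence $a\to0$. By the lemma, the corresponding $l$ and $\Omega$ are bounded, and we may take $|\mu|\le\frac12$. Along a subsequence $l$ is constant and $(\mu,\Omega)$ converges. The limit is an eigenvalue of the flat film, and it cannot be simple. By Sec.~III, it is either a triad or the triple eigenvalue at the origin. The first is excluded by $\cT(l_n)<0$ and Sec.~IV, and the second by $\cN>0$ and Sec.~V. This contradiction completes the proof.

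{\bf VII. Conclusions}

Since $l_n=n\lambda/(2W)$, Theorems 1 and 2 have the following consequences for wave trains of sufficiently small amplitude on an isotropic film.

\begin{enumerate}
\item On an unbounded film, the wave train is unstable at every thickness, and there is a mode with the growth rate (\ref{rate}).
\item If $W<\lambda/\sqrt3$, the wave train is stable against all perturbations for $kh_0<\chi_c$, and is unstable for $kh_0>\chi_c$.
\item If $W\ge\lambda/\sqrt3$ and $kh_0\ge1.15$, the wave train is unstable.
\item The wave train is unstable at every thickness if and only if $W/\lambda$ lies in one of the intervals $[n/\sqrt3,\,2n/3]$, $n\ge1$. For any other width, it is stable on sufficiently thin films.
\end{enumerate}

The intervals in the last statement overlap from $n=7$ on. Every line with $W\ge7\lambda/\sqrt3\approx4.04\lambda$ is therefore unstable, and this bound cannot be lowered. As a very thin line is widened beyond $\lambda/\sqrt3$, stability returns in six separate windows before it is lost for good.

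Anisotropy does not in general remove the decay. By Eq.~(\ref{hex}), the wave train on an unbounded film is unstable whenever $\alpha\ne1+\coth^2kh_0$. Apart from that one value, this includes the ranges $\alpha\le-1/2$ and $\alpha\ge2$, in which Ref.~\cite{B} found marginal stability at all wavelengths.

Our results concern the spectrum of the linearized problem, and the allowed amplitude depends on $h$ and $W$. We have not treated the borderline cases $\cN=0$ and $\cT(l_n)=0$. Stability has been proved only for isotropic films, because the term containing $M_\theta$ in Eq.~(\ref{lin}) is of second order and is not covered by Sec.~VI.

The decay should be easy to recognize in an experiment of the kind proposed in Ref.~\cite{B}, in which ripples are etched into a crystal before the current is applied. At $l=\sqrt3/2$, the growing waves have the same wavelength as the original ripples and travel with them. The wavevectors form a regular hexagon whatever the thickness, so a hexagonal pattern should begin to emerge. Capillarity would damp the growing waves, but we expect growth of order $a$ to overcome it at a lower current than growth of order $a^2$ does. To observe envelope solitons instead, our results suggest using a line narrower than $\lambda/\sqrt3$.

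\begin{thebibliography}{99}
\bibitem{BF} T. B. Benjamin and J. E. Feir, J. Fluid Mech. {\bf 27}, 417 (1967).
\bibitem{McLean} J. W. McLean, J. Fluid Mech. {\bf 114}, 315 (1982).
\bibitem{BM} T. J. Bridges and A. Mielke, Arch. Rational Mech. Anal. {\bf 133}, 145 (1995).
\bibitem{BMV} M. Berti, A. Maspero and P. Ventura, Invent. Math. {\bf 230}, 651 (2022).
\bibitem{BMR} M. Berti, A. Maspero and A. M. Radakovic, {\it McLean resonances and 3d spectral instability of Stokes waves}, arXiv:2607.01939.
\bibitem{SK} M. Schimschak and J. Krug, Phys. Rev. Lett. {\bf 78}, 278 (1997).
\bibitem{B} R. M. Bradley, {\it Electromigration-induced propagation of nonlinear surface waves}, arXiv:nlin/0201030.
\bibitem{Bsol} R. M. Bradley, {\it Transverse instability of solitons propagating on current-carrying metal thin films}, arXiv:nlin/0105069.
\bibitem{LPS} F. Linares, A. Pastor and M. Scialom, {\it Existence of solutions for the surface electromigration equation}, arXiv:2006.10699.
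\bibitem{Johnson} M. A. Johnson, {\it The transverse instability of periodic waves in Zakharov-Kuznetsov type equations}, arXiv:0905.4553.
\bibitem{Hass} K. Hasselmann, J. Fluid Mech. {\bf 30}, 737 (1967).
\bibitem{Haragus} M. Haragus, {\it Transverse spectral stability of small periodic traveling waves for the KP equation}, arXiv:1004.2183.
\bibitem{BJ} J. C. Bronski and M. A. Johnson, Arch. Rational Mech. Anal. {\bf 197}, 357 (2010).
\bibitem{SW} C. Sun and E. Wahl\'en, {\it On the spectral stability of periodic capillary-gravity waves}, arXiv:2509.17534.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971). For the analytic version, see B. Buffoni and J. Toland, {\it Analytic Theory of Global Bifurcation} (Princeton University Press, Princeton, 2003).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~VII.
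\end{thebibliography}

\end{document}
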